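\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Der}{\mathsf{D}}
\newcommand{\qcoh}{\mathsf{QCoh}}
\newcommand{\Mod}{\mathsf{Mod}\textnormal{-}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\homSh}{\mathscr{H}\!om}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\reg}{\mathrm{reg}\,}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Cotilting complexes and Hodge numbers}
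\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Grothendieck categories which are derived equivalent to the category of quasi-coherent sheaves on a Noetherian scheme, with no restriction on the shape of the equivalence, and we characterize the corresponding t-structures by means of Serre duality. For a smooth complex projective variety $X$, we show that exactness of products in these categories is governed by Hodge numbers: if derived products vanish above degree $d$ in one of them, then $h^{p,q}(X)=0$ for $|p-q|>d$. One can achieve $d<\dim X$ if and only if the geometric genus of $X$ is zero, and $d=0$ if and only if $X$ has a tilting complex. For complete intersections, the bound is attained up to an additive error of three. Finally, if the canonical sheaf is ample or anti-ample, each of these categories is confined to a range of cohomological degrees whose length depends only on $\dim X$.
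\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One derived category usually arises from many abelian categories, and tilting theory provides the means to pass between them. For a scheme $X$, the basic problem is to recognize the abelian categories $\Hc$ which admit a triangle equivalence
\[ \Der(\Hc)\simeq\Der(\qcoh_X), \]
and to find out how much they can differ from $\qcoh_X$.

Module categories occur in this way exactly when $X$ has a tilting complex, as the projective space does \cite{Bei}. This is rare, since all off-diagonal Hodge numbers of a smooth complex projective variety with a tilting complex vanish \cite{BH}. Grothendieck categories, in contrast, occur in abundance. \v{C}oupek and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{CS} described those obtained by one tilt at a torsion pair with a generating torsion-free class, and classified the ones coming from hereditary torsion pairs. General bounded equivalences correspond to cotilting complexes \cite{PV,Vir}. Criteria for a given t-structure to induce an equivalence are known for a single tilt \cite{CHZ,Pav}, for certain t-structures over commutative Noetherian rings \cite{PaV}, for duals of silting complexes over rings \cite{Hrb}, and for hereditary Artin algebras \cite{SvR}.

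\smallskip

We begin with a criterion valid for all Noetherian schemes (Theorem~\ref{thm:criterion}). A suitably bounded t-structure with a Grothendieck heart is cotilting if and only if its aisle contains every product of objects $SE$, where $E$ runs over the aisle and $S$ is the Serre (or Nakayama) functor. Stanley and van Roosmalen \cite{SvR} showed that for bounded t-structures over hereditary Artin algebras it is enough for $S$ to preserve the aisle. In our setting the products cannot be omitted.

The main result concerns products in $\Hc$ itself. They are not exact in $\qcoh_X$ if $X$ is projective of positive dimension \cite{Kan}, but a derived equivalence may improve them: one tilt turns $\qcoh_{\PP^1}$ into a module category. Let $d(\Hc)$ be the highest degree in which derived products in $\Hc$ can be non-zero, and put
\[ \delta(X)=\min\{d(\Hc)\mid \Hc\text{ is a Grothendieck category with }\Der(\Hc)\simeq\Der(\qcoh_X)\}. \]
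We prove that this number is closely tied to the Hodge level
\[ \ell(X)=\max\{|p-q| \mid H^q(X,\Omega^p_X)\ne0\}. \]
For a smooth projective variety of dimension $n$ in characteristic zero, Theorem~\ref{thm:main} says that
\[ \ell(X)\le\delta(X)\le n, \]
that $\delta(X)<n$ if and only if $X$ has no non-zero global $n$-form, and that $\delta(X)=0$ if and only if $X$ has a tilting complex. In particular, the Hodge-theoretic obstruction of \cite{BH} is the first of a sequence of obstructions, and the last one in the sequence is sharp for every variety. For smooth complete intersections of any dimension and multidegree, we moreover construct equivalences which give
\[ \ell(X)\le\delta(X)\le\ell(X)+3. \]
For instance, $\delta(X)$ is approximately $n/3$ for a cubic $n$-fold.

\smallskip

The criterion also leads to a rigidity theorem in the spirit of Bondal and Orlov \cite{BO}. If $X$ is a Fano or a canonically polarized complex manifold of dimension $n$, then every $\Hc$ as above lies, up to a shift, in cohomological degrees between $0$ and $n^4+n^3+4n^2+5n$ (Theorem~\ref{thm:amplitude} and Corollary~\ref{cor:amplitude}). Hence the global dimension of any algebra derived equivalent to $X$ is bounded in terms of $n$ alone, whereas the bound in \cite{KK} depends on the tilting complex.

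We do not determine $\delta(X)$ in all cases. It can exceed $\ell(X)$ (Example~\ref{ex:values}), and we do not claim that the constant $3$ or the bound on the amplitude is optimal.

\section{Grothendieck hearts and ghost morphisms}\label{sec:ghosts}

This section fixes the class of t-structures with which we work and provides two tests for vanishing of their cohomology. The tests are applications of Krause's theory of purity \cite{Kra}.

Let $\Der$ be a compactly generated triangulated category. Our main example is $\Der(X)=\Der(\qcoh_X)$ for a Noetherian scheme $X$. Its compact objects are the perfect complexes, and it has a single compact generator \cite{BvdB}. Given a t-structure $\tau$, we write $\Der_\tau^{\le i}$, $\Der_\tau^{\ge i}$, $\Der_\tau^{[i,j]}$ and $H^i_\tau$ for the associated subcategories and cohomology functors. We omit the subscript for the standard t-structure on $\Der(X)$.

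\begin{deff}
A t-structure $\tau$ on $\Der$ is a \emph{Grothendieck t-structure} if it is non-degenerate, its heart $\Hc$ is a Grothendieck category, $H^0_\tau$ preserves coproducts, and every compact object has bounded $\tau$-cohomology.

For an injective object $J\in\Hc$, Brown representability yields $C_J\in\Der$ with
\[ \Hom_\Der(-,C_J)\simeq\Hom_\Hc(H^0_\tau(-),J). \]
Then $C_J\in\Der_\tau^{\ge0}$ and $H^0_\tau(C_J)\simeq J$. We call $\tau$ \emph{cotilting} if all the $C_J$ belong to $\Hc$.
\end{deff}

\begin{rem}\label{rem:examples} ~
\begin{enumerate}[(1)]
\item Let $\Hc$ be a Grothendieck category. Any triangle equivalence $\Der(\Hc)\simeq\Der$ takes the canonical t-structure to a cotilting one. Only the boundedness of a compact object $P$ needs an argument. Embed each $H^i(P)$ into an injective $J_i$. The resulting morphism $P\to\prod_iJ_i[-i]=\bigoplus_iJ_i[-i]$ factors through a finite sum, as required. Whenever such an equivalence is given, we identify $\Der(\Hc)$ with $\Der$ and denote this t-structure by $\tau$.
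\item A t-structure on $\Der(X)$ is \emph{intermediate} if $\Der^{\le-a}\subseteq\Der_\tau^{\le0}\subseteq\Der^{\le a}$ for some $a$. An intermediate t-structure generated by perfect complexes is a Grothendieck t-structure, because compactly generated t-structures have Grothendieck hearts \cite{SS}.
\end{enumerate}
\end{rem}

We will use the following converse to the first remark.

\begin{prop}[{\cite[\S5]{PV}, \cite[Theorem E]{Vir}}]\label{prop:realization}
Let $\tau$ be an intermediate cotilting t-structure on $\Der(X)$ with heart $\Hc$. Then the inclusion of $\Hc$ extends to a triangle equivalence $\Der^b(\Hc)\simeq\Der^b(\qcoh_X)$. If derived products in $\qcoh_X$ vanish above some degree, it extends to a triangle equivalence $\Der(\Hc)\simeq\Der(X)$.
\end{prop}

In the rest of the section, $\tau$ is a Grothendieck t-structure on $\Der$.

\begin{lem}\label{lem:resolution}
Every compact object $P$ fits into a triangle $M\to P\to N\to M[1]$, where $M\in\Der_\tau^{\ge1}$ and $N$ is a finite extension of objects $C_J[i]$ with $i\ge0$.
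\end{lem}

\begin{proof}
If $Y\in\Der_\tau^{\ge a}$, an embedding of $H^a_\tau(Y)$ into an injective $J$ gives a morphism $Y\to C_J[-a]$ whose cocone lies in $\Der_\tau^{\ge a+1}$. Start with $P$, repeat this until $\Der_\tau^{\ge1}$ is reached, and apply the octahedral axiom.
\end{proof}

\begin{deff}
A morphism $f\colon P'\to P$ between compact objects is a \emph{$Y$-ghost} if $\Hom_\Der(f,Y)=0$. Given a class $\mathcal{X}$ of objects, $f$ is an \emph{$\mathcal{X}$-ghost} if it is a $Y$-ghost for all $Y\in\mathcal{X}$.
\end{deff}

Note that an $\mathcal{X}$-ghost is also a ghost for all products of objects from $\mathcal{X}$.

Denote by $\mathbf{y}\colon\Der\to\Mod\Der^c$ the functor sending $Y$ to the restriction of $\Hom_\Der(-,Y)$ to compact objects. By \cite[\S2]{Kra}, we have $H^i_\tau\simeq\overline{H}{}^i\circ\mathbf{y}$ for an exact and coproduct-preserving functor $\overline{H}{}^i\colon\Mod\Der^c\to\Hc$.

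\begin{lem}\label{lem:ghost}
Let $Y\in\Der$ and $i\in\ZZ$. Then $H^i_\tau(Y)$ is the sum of the images of the morphisms $H^i_\tau(y)$, where $y\colon P\to Y$ and $P$ is compact. Moreover, each of the following conditions implies that $H^i_\tau(Y)=0$.
\begin{enumerate}[(1)]
\item There is a class $\mathcal{X}$ such that every $\mathcal{X}$-ghost is a $Y$-ghost and $H^i_\tau$ vanishes on all products of objects from $\mathcal{X}$.
\item For every compact $P$ there is a morphism $u\colon M\to P$ such that $H^i_\tau(u)$ is an epimorphism and every composition $P'\to M\to P$ with $P'$ compact is a $Y$-ghost.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement holds because $\mathbf{y}(Y)$ is the sum of the images of the $\mathbf{y}(y)$. Hence it suffices to show that $H^i_\tau(y)=0$ for any given $y\colon P\to Y$.

(1) For each $f\colon P'\to P$ which is not an $\mathcal{X}$-ghost, with $P'$ in a skeleton of $\Der^c$, choose a morphism from $P$ to an object of $\mathcal{X}$ which does not annihilate $f$. These assemble to a morphism $p\colon P\to\Pi$, where $\Pi$ is a product of objects from $\mathcal{X}$. By assumption, the kernel of $\mathbf{y}(p)$ is contained in that of $\mathbf{y}(y)$. Thus $\mathbf{y}(y)$ factors through a subobject of $\mathbf{y}(\Pi)$, and $\overline{H}{}^i$ vanishes on this subobject.

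(2) We have $\mathbf{y}(yu)=0$. Hence $H^i_\tau(y)H^i_\tau(u)=0$, and so $H^i_\tau(y)=0$.
\end{proof}

\section{Derived equivalences and Serre duality}\label{sec:criterion}

Here we characterize cotilting t-structures on a Noetherian scheme $X$. Character duality has been used to compare silting and cosilting complexes over rings in \cite{AH,Hrb}. We use it to compare ghosts with morphisms which factor through the coaisle.

Let $X$ be defined over a commutative ring $k$, for instance $\ZZ$. We denote by $(-)^*$ the dual with respect to a fixed injective cogenerator of $\Mod k$, which is $k$ itself if $k$ is a field. The symbols $\otimes$ and $\homSh$ stand for the closed monoidal structure of $\Der(X)$. By Brown representability, there is $I\in\Der(X)$ with $\Hom(Y,I)\simeq H^0(X,Y)^*$ naturally in $Y$. We put
\[ S=I\otimes-\qquad\text{and}\qquad Y^+=\homSh(Y,I). \]
If $X$ is a Gorenstein projective variety of dimension $n$ over a field $k$, then $I=\omega_X[n]$.

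Let $P$ be perfect. From $\Hom(E,Y^+)\simeq H^0(X,E\otimes Y)^*$ and $P^+\simeq P^\vee\otimes I$ we obtain natural isomorphisms
\begin{align}
\Hom(Y,SP)&\simeq\Hom(P,Y)^*,\label{eq:serre}\\
\Hom(Y,P^{++})&\simeq\Hom(P,SY)^*,\label{eq:dual}\\
\Hom(P,Y^{++})&\simeq\Hom(P,Y)^{**}.\label{eq:bidual}
\end{align}

\begin{lem}\label{lem:bidual}
Let $\tau$ be a Grothendieck t-structure on $\Der(X)$. Then there are monomorphisms $H^i_\tau(Y)\to H^i_\tau(Y^{++})$ natural in $Y$. If $Y\in\Der_\tau^{\ge1}$, then $Y^{++}\in\Der_\tau^{\ge1}$.
\end{lem}

\begin{proof}
By \eqref{eq:bidual}, $\mathbf{y}(Y)$ embeds naturally into $\mathbf{y}(Y^{++})$, and we apply $\overline{H}{}^i$. The same formula shows that every $Y$-ghost is a $Y^{++}$-ghost. As $\Der_\tau^{\ge1}$ is closed under products, the second statement follows from Lemma~\ref{lem:ghost}(1).
\end{proof}

\begin{thm}\label{thm:criterion}
Let $X$ be a Noetherian scheme and $\tau$ a Grothendieck t-structure on $\Der(X)$. The following conditions are equivalent.
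\begin{enumerate}[(1)]
\item $\tau$ is cotilting.
\item Every perfect complex is a direct summand of an object $Y$ which fits into a triangle $M\to Y\to N\to M[1]$ with $M\in\Der_\tau^{\ge1}$ and $N\in\Der_\tau^{\le0}$.
\item $\prod_\alpha SE_\alpha\in\Der_\tau^{\le0}$ for every family of objects $E_\alpha\in\Der_\tau^{\le0}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) This follows from Lemma~\ref{lem:resolution}.

(2)$\Rightarrow$(3) Given a perfect complex $P$, let $u$ be the composition $M\to Y\to P$. Then $H^i_\tau(u)$ is an epimorphism for each $i>0$. If a morphism $f\colon P'\to P$ of perfect complexes factors through $u$, then $f^{++}$ factors through $M^{++}\in\Der_\tau^{\ge1}$. Hence $\Hom(E_\alpha,f^{++})=0$, and $f$ is an $SE_\alpha$-ghost for all $\alpha$ by \eqref{eq:dual}. Now apply Lemma~\ref{lem:ghost}(2).

(3)$\Rightarrow$(1) Put $\mathcal{X}=S\Der_\tau^{\le0}$ and let $f\colon P'\to P$ be an $\mathcal{X}$-ghost. By \eqref{eq:dual}, $\Hom(E,f^{++})=0$ for all $E\in\Der_\tau^{\le0}$. Taking for $E$ the truncation of $P'^{++}$, we get $H^0_\tau(f^{++})=0$. Thus $H^0_\tau(f)=0$ by Lemma~\ref{lem:bidual}, which means that $f$ is a $C_J$-ghost for every injective $J$. Lemma~\ref{lem:ghost}(1) shows that $H^i_\tau(C_J)=0$ for all $i>0$.
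\end{proof}

\begin{rem}
The proof uses only \eqref{eq:dual} and \eqref{eq:bidual}. It therefore also applies to $\Der(\Mod R)$ for an arbitrary ring $R$, with $S=-\otimes^{\mathbf{L}}_RR^*$ and $Y^{++}=Y^{**}$.
\end{rem}

\begin{example}
Let $y$ be a closed point of a smooth projective curve, and let $\tau$ be generated by the line bundles and by $\kappa(y)[-2]$. This is a Grothendieck t-structure whose aisle is preserved by $S$. In positive degrees, objects of the aisle have cohomology supported at $y$. However, $\prod_jS\big(\oh_{X,y}/\mathfrak{m}_y^j[-2]\big)$ has a non-torsion cohomology sheaf in degree one. Hence $\tau$ is not cotilting, and products cannot be dropped from condition (3). For an affine example of a non-cotilting t-structure, see \cite{PaV}.
\end{example}

\section{Products in derived equivalent categories}\label{sec:products}

We now turn to products in the heart. We first express their homological dimension using the Serre functor, and then treat the case where they are exact. From here on, $k$ is a field.

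\begin{deff}[\cite{Roo}]
The \emph{product dimension} $d(\Hc)$ of a Grothendieck category $\Hc$ is the least $d\in\{0,1,\dots,\infty\}$ such that $\mathbf{R}^i\prod_\alpha A_\alpha=0$ for all $i>d$ and all families of objects $A_\alpha\in\Hc$. The inequality $d(\Hc)\le d$ is Roos' axiom AB4*-$d$.
\end{deff}

\begin{lem}\label{lem:proddim}
For $d\ge0$, we have $d(\Hc)\le d$ if and only if all products in $\Der(\Hc)$ of objects from $\Der^{\le0}(\Hc)$ lie in $\Der^{\le d}(\Hc)$.
\end{lem}

\begin{proof}
The `if' part is clear. Conversely, represent the objects by homotopically injective complexes $J_\alpha$ of injectives, so that the product is computed termwise. The part of $J_\alpha$ in non-negative degrees is an injective resolution of the cocycle object $Z^0(J_\alpha)$. Hence $H^i(\prod_\alpha J_\alpha)=\mathbf{R}^i\prod_\alpha Z^0(J_\alpha)$ for $i\ge1$.
\end{proof}

The next proposition applies in particular to $\Der=\Der(X)$ and $S=\omega_X[n]\otimes-$, where $X$ is smooth and projective of dimension $n$.

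\begin{prop}\label{prop:formula}
Let $\Der$ be a $k$-linear compactly generated triangulated category with a triangle autoequivalence $S$ satisfying \eqref{eq:serre} for all compact $P$ and all $Y$. Let $\Hc$ be a Grothendieck category with $\Der(\Hc)\simeq\Der$. The following are equivalent for $d\ge0$.
\begin{enumerate}[(1)]
\item $d(\Hc)\le d$.
\item $S^{-1}C\in\Der_\tau^{\le d}$ for every injective object $C\in\Hc$.
\item Every compact object is a direct summand of an object $Y$ which fits into a triangle $M\to Y\to N\to M[1]$ with $M\in\Der_\tau^{\ge1}$ and $S^{-1}N\in\Der_\tau^{\le d}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:serre}, a morphism $f$ is an $E$-ghost if and only if $\Hom(E,Sf)=0$.

(1)$\Rightarrow$(2) If $f$ is a $\Der_\tau^{\le0}$-ghost, then $H^0_\tau(Sf)=0$. Hence $\Hom(Sf,C)=0$, so $f$ is an $S^{-1}C$-ghost. We conclude by Lemmas~\ref{lem:ghost}(1) and~\ref{lem:proddim}.

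(2)$\Rightarrow$(3) This follows from Lemma~\ref{lem:resolution}.

(3)$\Rightarrow$(1) Given a compact object $P$, apply (3) to $SP$. We obtain a morphism $u\colon S^{-1}M\to P$ such that $H^i_\tau(u)$ is an epimorphism for $i>d$. If $f\colon P'\to P$ factors through $u$, then $Sf$ factors through $M$, so $f$ is a $\Der_\tau^{\le0}$-ghost. We conclude by Lemmas~\ref{lem:ghost}(2) and~\ref{lem:proddim}.
\end{proof}

Taking $\Hc=\qcoh_X$, we recover the known inequality $d(\qcoh_X)\le n$.

A Grothendieck category with exact products need not be a module category, even if it has a Noetherian generator \cite{Kan2}. This cannot happen among the categories considered here.

\begin{thm}\label{thm:exact}
Let $X$ be a proper scheme over $k$ and $\Hc$ a Grothendieck category with exact products such that $\Der(\Hc)\simeq\Der(X)$. Then $\Hc\simeq\Mod\Lambda$ for a finite-dimensional $k$-algebra $\Lambda$.
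\end{thm}

\begin{proof}
The category $\Hc$ inherits a $k$-linear structure from $\Der(X)$, and the functors $H^i_\tau$ preserve both products and coproducts. Let $G$ be a compact generator. We first observe that, for objects $B_i\in\Hc$,
\begin{equation}\label{eq:sumprod}
\text{if }\textstyle\bigoplus_{i\in\NN}B_i=\prod_{i\in\NN}B_i,\text{ then }B_i=0\text{ for almost all }i.
\end{equation}
Indeed, for each non-zero $B_i$ choose a non-zero morphism $G\to B_i[j_i]$. The canonical morphism $\bigoplus_iB_i[j_i]\to\prod_iB_i[j_i]$ induces isomorphisms on $\tau$-cohomology, so \eqref{eq:sumprod} follows from the compactness of $G$.

For $Y\in\Der(X)$, consider the canonical morphism $\theta_Y\colon Y\otimes_kk^\NN\to Y^\NN$. If $A\in\Hc$, then $\theta_A$ is a monomorphism, being the direct limit of the split monomorphisms $A\otimes_kW\to A^\NN$ for finite-dimensional $W\subseteq k^\NN$. Call $A$ \emph{finite} if $\theta_A$ is invertible. The source and the target of $\theta$ are exact functors on $\Hc$, so finite objects form a Serre subcategory. Since $X$ is proper, morphism spaces between perfect complexes are finite-dimensional. Hence $\theta_P$ is invertible for each perfect $P$, and all $H^i_\tau(P)$ are finite.

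We claim that a finite object $A$ has finite length. Let $0=A_0\subseteq A_1\subseteq\cdots$ be a chain of subobjects. We may assume that its union is $A$. Then $A^\NN=A\otimes_kk^\NN$ is the union of the subobjects $A_j^\NN$, so $\Pi=\prod_iA_i$ is the union of the subobjects $\Pi\cap A_j^\NN$. The epimorphism $\Pi\to\prod_iA_i/A_{i-1}$ sends each of them into the direct sum. By \eqref{eq:sumprod}, the chain stabilizes.

Next let $A_1\supseteq A_2\supseteq\cdots$ be a chain of subobjects. We may assume that its intersection is zero. Now $\Pi=\prod_iA_i$ is the union of the subobjects $\Pi_W=\Pi\cap(A\otimes_kW)$. Fix $W$ and choose $j$ for which the kernel of the projection $W\to k^{\{i>j\}}$ is largest possible. Let $W'$ be the image of this projection. For every $j'>j$, the space $W'$ embeds into a product of finitely many coordinates beyond $j'$. Therefore the image of $\Pi_W$ in $A\otimes_kW'$ lies in $A_{j'}\otimes_kW'$ for all $j'$, and so it is zero. Thus $\Pi_W\subseteq\bigoplus_{i\le j}A_i$, and \eqref{eq:sumprod} shows that $A_i=0$ for large $i$. This proves the claim.

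By Lemma~\ref{lem:ghost}, $\Hc$ is generated by the objects $H^0_\tau(P)$ with $P$ perfect, so it is locally finite. It has only finitely many simple objects, namely the composition factors of the $\tau$-cohomology of $G$.

Fix a simple object $L$. Let $M_\alpha\to L$ be representatives of all epimorphisms from objects of finite length which are essential, meaning that no proper subobject of $M_\alpha$ maps onto $L$. The pullback of $\prod_\alpha M_\alpha\to\prod_\alpha L$ along the diagonal maps onto $L$, and so does some subobject $Q$ of finite length. Each morphism $Q\to M_\alpha$ is then an epimorphism. Hence there is an object $T$ of maximal length among the $M_\alpha$. Given an epimorphism $Y\to T$, choose a subobject $Y'\subseteq Y$ of finite length which is minimal among those mapping onto $L$. Then $Y'\to L$ is essential and $Y'\to T$ is an epimorphism, hence an isomorphism. Thus $T$ is projective.

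The sum of these objects $T$ over all $L$ is a projective generator of finite length, so $\Hc\simeq\Mod\Lambda$ for its endomorphism ring $\Lambda$. This generator is compact in $\Der(\Hc)$ and therefore perfect on $X$. Consequently $\Lambda$ is finite-dimensional.
\end{proof}

\section{Products and Hodge numbers}\label{sec:hodge}

Throughout this section, $X$ is a smooth connected projective variety of dimension $n\ge1$ over an algebraically closed field $k$ of characteristic zero. Our aim is to compare the numbers $\delta(X)$ and $\ell(X)$ from the introduction. As we allow arbitrary equivalences of unbounded derived categories, we first check that they are automatically bounded.

\begin{lem}\label{lem:bounded}
Let $\Hc$ be a Grothendieck category with $\Der(\Hc)\simeq\Der(X)$. Then $\tau$ is intermediate and $\Hc$ has finite global dimension.
\end{lem}

\begin{proof}
Let $C$ be an injective cogenerator of $\Hc$ and $\pi\colon X\to\PP^n$ a finite morphism. The perfect complex $P=\bigoplus_{j=0}^n\pi^*\oh(j)$ has bounded $\tau$-cohomology, so $\RHom(P,C)$ is bounded. By Beilinson's equivalence \cite{Bei}, $\pi_*C$ is bounded, and hence so is $C$. Quasi-coherent sheaves on $X$ have injective dimension at most $n$. Thus $C$ is represented by a complex of injective sheaves in some range of degrees $[a,b]$.

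It follows that $H^0_\tau$ vanishes on $\Der^{\le a-1}$ and on $\Der^{\ge b+1}$. Therefore $\Der^{\le a}\subseteq\Der_\tau^{\le0}$ and $\Der^{\ge b}\subseteq\Der_\tau^{\ge0}$. Passing to orthogonal classes, we see that $\tau$ is intermediate and $\Hc\subseteq\Der^{[a,b]}$. Hence the global dimension of $\Hc$ is at most $b-a+n$.
\end{proof}

The proof of the lower bound uses a double centralizer property, as in the theory of good tilting modules \cite{BMT}, in order to compute Hochschild homology from one large injective object.

\begin{thm}\label{thm:hodge}
Let $\Hc$ be a Grothendieck category with $\Der(\Hc)\simeq\Der(X)$. Then $H^q(X,\Omega_X^p)=0$ whenever $|p-q|>d(\Hc)$.
\end{thm}

\begin{proof}
We may assume that $d=d(\Hc)$ is finite. We use the following standard facts. There is a smooth and proper dg algebra $B$ with $\Der(X)\simeq\Der(B)$ \cite{BvdB,TV}. Its Hochschild homology is
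\[ H^{-m}(B\otimes^{\mathbf{L}}_{B^e}B)\simeq\bigoplus_{p-q=m}H^q(X,\Omega^p_X), \]
where $B^e=B\otimes_kB^{\mathrm{op}}$ \cite{Kel,Wei}. The functor $S=-\otimes^{\mathbf{L}}_BB^*$ satisfies \eqref{eq:serre}, and it is an equivalence with inverse $-\otimes^{\mathbf{L}}_BB^!$, where $B^!=\RHom_{B^e}(B,B^e)$ \cite{Shk}.

By Lemma~\ref{lem:bounded}, the object $B$ is represented in $\Der(\Hc)$ by a bounded complex of injectives. Let $C$ be the sum of its terms, so that $B$ lies in the thick subcategory generated by $C$. Represent $C$ by a homotopically injective dg $B$-module and let $E$ be its dg endomorphism algebra. The cohomology of $E$ is concentrated in degree zero, since $C$ is injective in $\Hc$.

The biduality morphism $Y\to\RHom_E(\RHom_B(Y,C),C)$ is invertible for $Y=C$, and hence for $Y=B$. In other words, the action of $B$ on $C$ gives an isomorphism $B\simeq\RHom_E(C,C)$ in the derived category of $B$-bimodules. Since $B$ is perfect over $B^e$, adjunction yields
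\begin{align*}
B\otimes^{\mathbf{L}}_{B^e}B
&\simeq\RHom_{B^e}\big(B^!,\RHom_E(C,C)\big)\\
&\simeq\RHom_{E\otimes B^{\mathrm{op}}}\big(C\otimes^{\mathbf{L}}_BB^!,C\big)\\
&\simeq\RHom_{E^e}\big(E,\RHom_B(S^{-1}C,C)\big).
\end{align*}
By Proposition~\ref{prop:formula}, $S^{-1}C\in\Der_\tau^{\le d}$. Thus $\RHom_B(S^{-1}C,C)$ has no cohomology in degrees below $-d$. As both $E^e$ and $E$ have cohomology only in degree zero, the same holds for the last complex in the display. Hence $H^q(X,\Omega^p_X)=0$ for $p-q>d$. Serre duality gives the case $q-p>d$.
\end{proof}

We continue with upper bounds. In the top degree, one tilt of the kind studied in \cite{CS} suffices. The relevant torsion pair is generated by $\oh_X$ and is not hereditary. For $X=\PP^1$ it appears in \cite[Example 6.14]{CS}.

\begin{prop}\label{prop:genus}
The class $\mathcal{F}=\{\mathscr{F}\in\qcoh_X\mid H^0(X,\mathscr{F})=0\}$ is a cotilting class. If $H^0(X,\omega_X)=0$, the tilted category $\Hc$ satisfies $d(\Hc)\le n-1$.
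\end{prop}

\begin{proof}
The class $\mathcal{F}$ is torsion-free, is closed under direct limits, and contains the negative powers of an ample line bundle. By \cite[Theorems 3.10 and 4.5, Propositions 4.1 and 4.4]{CS}, it is a cotilting class, $\Hc$ is a Grothendieck category with $\Der(\Hc)\simeq\Der(X)$, and the injective objects of $\Hc$ are the sheaves $C\in\mathcal{F}$ with $\ext^1(\mathcal{F},C)=0$. Moreover, $\Hc$ contains $\mathcal{T}[-1]$, where $\mathcal{T}$ is the torsion class.

Suppose that $H^0(X,\omega_X)=0$. If $n=1$, then $X=\PP^1$ and $\Hc$ is the category of modules over the Kronecker algebra. So let $n\ge2$ and let $\mathscr{L}$ be a sufficiently high power of an ample line bundle. Dualizing an epimorphism $\oh_X^{\oplus s}\to\mathscr{L}$ and twisting, we obtain an exact sequence
\[ 0\longrightarrow\omega_X\otimes\mathscr{L}^{-1}\longrightarrow\omega_X^{\oplus s}\longrightarrow\mathscr{Q}\longrightarrow0. \]
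Since $H^1(X,\omega_X\otimes\mathscr{L}^{-1})\simeq H^{n-1}(X,\mathscr{L})^*=0$, we have $\mathscr{Q}\in\mathcal{F}$. Hence, for $C$ injective in $\Hc$, every morphism $\omega_X\otimes\mathscr{L}^{-1}\to C$ extends to $\omega_X^{\oplus s}$. The sheaves $\omega_X\otimes\mathscr{L}^{-1}$ generate $\qcoh_X$, so $C\otimes\omega_X^{-1}$ is globally generated and belongs to $\mathcal{T}$. Therefore $S^{-1}C\in\mathcal{T}[-n]\subseteq\Der_\tau^{\le n-1}$, and Proposition~\ref{prop:formula} applies.
\end{proof}

To lower the product dimension further, we need equivalences of larger amplitude. For complete intersections, we construct them using the resolutions from Appendix~\ref{sec:resolutions}.

\begin{prop}\label{prop:ci}
Let $X$ be a smooth complete intersection of hypersurfaces of degrees between $2$ and $e$ in a projective space, where $e\ge2$, and write $\omega_X=\oh_X(-r)$. Then
\[ \delta(X)\le n+1-\lfloor 2r/e\rfloor. \]
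\end{prop}

\begin{proof}
Put $h=\lfloor2r/e\rfloor-1$ and $a_i=\lceil ie/2\rceil$ for $i\in\ZZ$. Since $\delta(X)\le d(\qcoh_X)\le n$, we may assume that $h\ge1$. We have $h\le n$ because $r\le n+1$. Let $\tau$ be the t-structure generated by the objects $\oh_X(t)[-i]$ such that
\begin{equation}\label{eq:generators}
i\le0,\qquad\text{or}\qquad1\le i\le h\ \text{ and }\ t>a_i.
\end{equation}
This set is closed under $[1]$, and $\Der^{\le0}\subseteq\Der_\tau^{\le0}\subseteq\Der^{\le h}$. By Remark~\ref{rem:examples}(2), $\tau$ is a Grothendieck t-structure. Denote its heart by $\Hc$.

By Proposition~\ref{prop:windows}, every perfect complex is a direct summand of a bounded below complex $Y$ such that $Y^i$ is a finite sum of sheaves $\oh_X(t)$ with $t\le a_i$, where moreover $t>a_{i-1}$ if $i\le0$. Let $M\to Y\to N\to M[1]$ be the triangle of brutal truncations, with $M$ in degrees $\ge1$ and $N$ in degrees $\le0$.

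We claim that $M\in\Der_\tau^{\ge1}$, that is, $H^i(X,M(-t))=0$ for $i$ and $t$ as in \eqref{eq:generators}. It suffices to show that $H^q(X,M^j(-t))=0$ whenever $j\ge1$, $q\ge0$ and $q+j=i$. Here $q<n$, since $i\le h\le n$. For $q>0$ the group vanishes because $X$ is a complete intersection. For $q=0$ it vanishes because $M^i(-t)$ is a sum of negative twists of $\oh_X$. This proves the claim.

As $N\in\Der^{\le0}\subseteq\Der_\tau^{\le0}$, Theorem~\ref{thm:criterion} shows that $\tau$ is cotilting. Thus $\Der(\Hc)\simeq\Der(X)$ by Proposition~\ref{prop:realization}. Finally, $S^{-1}N[n-h]=N(r)[-h]$ is a finite extension of objects $\oh_X(t+r)[-i-h]$ with $i\le0$ and $t>a_{i-1}$. Since
\[ a_{i+h}-a_{i-1}\le\lceil(h+1)e/2\rceil\le r, \]
all of them are among the generators \eqref{eq:generators}. Hence $S^{-1}N\in\Der_\tau^{\le n-h}$, and $d(\Hc)\le n-h$ by Proposition~\ref{prop:formula}.
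\end{proof}

The main result is now obtained by putting the pieces together.

\begin{thm}\label{thm:main}
Let $X$ be a smooth connected projective variety of dimension $n\ge1$ over an algebraically closed field of characteristic zero. Then:
\begin{enumerate}[(1)]
\item $\ell(X)\le\delta(X)\le n$.
\item $\delta(X)=n$ if and only if $H^0(X,\omega_X)\ne0$.
\item $\delta(X)=0$ if and only if $X$ has a (perfect) tilting complex.
\item If $X$ is a complete intersection in a projective space, then $\delta(X)\le\ell(X)+3$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:hodge} and the inequality $d(\qcoh_X)\le n$. Part (2) follows from (1) and Proposition~\ref{prop:genus}. Part (3) follows from Theorem~\ref{thm:exact}, as products of modules are exact.

For (4), we may assume by (3) that $X$ is not a projective space and that no defining equation is linear. Let $e$ be the largest degree of an equation and write $\omega_X=\oh_X(-r)$. If $r\le0$, then $\ell(X)=n$ and we are done. Otherwise put $c=\lceil r/e\rceil$. By \cite[Th\'eor\`eme 2.5]{Del}, the primitive Hodge number $h^{p,n-p}$ with $p\le n/2$ is non-zero exactly when $p\ge c$. Hence $\ell(X)\ge n-2c$. Since $\lfloor2r/e\rfloor\ge2c-2$, Proposition~\ref{prop:ci} gives $\delta(X)\le n-2c+3$.
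\end{proof}

\begin{example}\label{ex:values} ~
\begin{enumerate}[(1)]
\item If $\ell(X)\ge n-1$, then $\delta(X)=\ell(X)$. If $\omega_X$ is trivial, then $d(\Hc)=n$ for \emph{every} Grothendieck category $\Hc$ derived equivalent to $X$. Here Theorem~\ref{thm:hodge} gives the lower bound, and Theorem~\ref{thm:criterion}(3) with $S=[n]$ gives the upper bound.
\item For a surface, $\delta(X)$ equals $2$ if the geometric genus is positive, $0$ if there is a tilting complex, and $1$ otherwise. An Enriques surface has no tilting complex, because its Grothendieck group has torsion. Thus it has $\ell(X)=0$ and $\delta(X)=1$.
\item A smooth cubic of dimension $3j+1$ satisfies $j+1\le\delta(X)\le j+2$.
\end{enumerate}
\end{example}

\section{Amplitude of cotilting complexes}\label{sec:amplitude}

The classification in \cite{CS} concerns torsion pairs which are compatible with the tensor product. If $\omega_X$ or its inverse is ample, Theorem~\ref{thm:criterion} forces such a compatibility, up to a fixed shift, on every cotilting t-structure. We use this to bound the distance from the standard t-structure. The passage from closed points to the generic point via products goes back to Neeman's proof of the telescope conjecture for commutative Noetherian rings \cite{Nee}.

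\begin{lem}\label{lem:finitelength}
Let $R$ be a commutative Noetherian ring and $f\colon P'\to P$ a morphism of perfect complexes over $R$. If $f$ is a ghost for all modules of finite length, then it is a ghost for all modules.
\end{lem}

\begin{proof}
Let $M$ be finitely generated. By Krull's intersection theorem, the morphism $M\to\prod_{\mathfrak{m},j}M/\mathfrak{m}^jM$, where $\mathfrak{m}$ runs over the maximal ideals, is a pure monomorphism. Hence it stays injective after applying $\Hom(P',-)$, and $f$ is an $M$-ghost. The general case follows by taking direct limits.
\end{proof}

\begin{thm}\label{thm:amplitude}
Let $X$ be an integral Gorenstein projective variety of dimension $n\ge1$ over an algebraically closed field. Suppose that $\omega_X^m$ or $\omega_X^{-m}$ is ample and globally generated for some $m\ge1$. Let $\Hc$ be a Grothendieck category. Then every triangle equivalence $\Der(\Hc)\simeq\Der(X)$ takes $\Hc$ into $\Der^{[a,b]}$ for some $a$ and $b$ with
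\[ b-a\le2mn^2+5n. \]
\end{thm}

\begin{proof}
Put $c=mn^2+n$. We first show that for every quasi-coherent sheaf $\mathscr{F}$,
\begin{equation}\label{eq:tensor}
\mathscr{F}\otimes\Der_\tau^{\le0}\subseteq\Der_\tau^{\le c}\qquad\text{and}\qquad\homSh(\mathscr{F},\Der_\tau^{\ge0})\subseteq\Der_\tau^{\ge-c}.
\end{equation}
The class $\mathcal{A}$ of objects $F$ with $F\otimes\Der_\tau^{\le0}\subseteq\Der_\tau^{\le0}$ is closed under coproducts, extensions and $[1]$. By Theorem~\ref{thm:criterion}, it contains $\omega_X^j[jn]$ for all $j\ge0$. Choose a finite morphism $\pi\colon X\to\PP^n$ such that $\mathscr{L}=\pi^*\oh(1)$ equals $\omega_X^{\pm m}$. Then $\mathcal{A}$ contains $\mathscr{L}^j[mn^2]$ for $n+1$ consecutive values of $j$. By \cite{Bei}, every line bundle on $\PP^n$ is represented by a bounded complex in degrees $\le n$ whose terms are sums of the corresponding sheaves $\oh(j)$. Hence $\mathscr{L}^t[c]\in\mathcal{A}$ for all $t\in\ZZ$. The powers of $\mathscr{L}$ generate $\qcoh_X$, so $\Der^{\le-c}\subseteq\mathcal{A}$. This proves the first inclusion in \eqref{eq:tensor}, and the second follows by adjunction.

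Let $y$ be a closed point. By \eqref{eq:tensor}, the $\tau$-cohomology of $\kappa(y)=\kappa(y)\otimes\oh_X$ is bounded above. Let $s(y)$ be its top degree. There is a non-zero morphism from $\kappa(y)$ to some $Y\in\Der_\tau^{\ge s(y)}$. The object $\homSh(\kappa(y),Y)$ is a direct image from $y$. It is therefore a sum of shifts of $\kappa(y)$, and $\kappa(y)$ itself occurs in the sum. By \eqref{eq:tensor},
\[ \kappa(y)\in\Der_\tau^{[s(y)-c,\,s(y)]}. \]

A sheaf $\mathscr{F}$ of finite length satisfies $S\mathscr{F}\simeq\mathscr{F}[n]$. Together with Theorem~\ref{thm:criterion}(3), this gives the following statement.
\begin{itemize}
\item[$(*)$] Every product of finite length sheaves supported at points $y$ with $u\le s(y)\le v$ lies in $\Der_\tau^{[u-c,\,v+n]}$.
\end{itemize}
Let $\mathscr{K}$ be the sheaf of rational functions. By $(*)$, Lemma~\ref{lem:ghost}(1) and Lemma~\ref{lem:finitelength} for $R=\oh_{X,y}$, we have $\mathscr{K}\in\Der_\tau^{[s(y)-c,\,s(y)+n]}$ for each closed point $y$. After shifting the equivalence, we may assume that $H^0_\tau(\mathscr{K})\ne0$. Then $-n\le s(y)\le c$ for all $y$.

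Now apply the same three statements to the coordinate ring of an affine open subset. They show that direct images of quasi-coherent sheaves from affine open subsets lie in $\Der_\tau^{[-n-c,\,n+c]}$. Using the \v{C}ech resolution for a cover by $n+1$ affine open subsets, we obtain
\[ \qcoh_X\subseteq\Der_\tau^{[-n-c,\,2n+c]}. \]
The upper bound gives $\Der^{\le0}\subseteq\Der_\tau^{\le2n+c}$, and hence $\Hc\subseteq\Der^{\ge-2n-c}$. The lower bound gives $\Hom(A,\mathscr{J}[-i])=0$ for $A\in\Hc$, $i>n+c$ and every injective sheaf $\mathscr{J}$, and hence $\Hc\subseteq\Der^{\le n+c}$. Finally, $3n+2c=2mn^2+5n$.
\end{proof}

\begin{cor}\label{cor:amplitude}
Let $X$ be a smooth complex projective variety of dimension $n$ with $\omega_X$ or $\omega_X^{-1}$ ample, and put $N=n^4+n^3+4n^2+5n$. Every Grothendieck category derived equivalent to $X$ lies in $\Der^{[0,N]}$ up to a shift, and has global dimension at most $N+n$. In particular, every tilting complex on $X$ lies in $\Der^{[0,N]}$ up to a shift, and its endomorphism algebra has global dimension at most $N+n$.
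\end{cor}

\begin{proof}
By \cite{AS}, $\omega_X\otimes\mathscr{L}^t$ is globally generated if $\mathscr{L}$ is ample and $t\ge(n^2+n+2)/2$. Thus Theorem~\ref{thm:amplitude} applies with $m=(n^2+n+4)/2$. The bound on the global dimension follows as in Lemma~\ref{lem:bounded}.
\end{proof}

We finish by showing that ampleness cannot be weakened to being nef and big.

\begin{example}
Let $X$ be the Hirzebruch surface $\mathbb{F}_2$ and $Z\subseteq X$ its $(-2)$-curve. The spherical twist $T$ along $\oh_Z$ \cite{ST} sends $\oh_Z$ to $\oh_Z[-1]$ and fixes $\kappa(y)$ for $y\notin Z$. The heart $T^j(\qcoh_X)$ therefore contains objects in degrees $0$ and $j$, for arbitrarily large $j$.
\end{example}

\appendix

\section{Resolutions over graded complete intersections}\label{sec:resolutions}

We construct here the complexes used in Proposition~\ref{prop:ci}. Cutting a graded free resolution according to the degrees of its generators is an idea familiar from Orlov's work \cite{Orl}. The slope $e/2$ of our cut comes from the resolutions of Shamash and Eisenbud.

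Let $Q$ be a standard graded polynomial ring over $k$. Let $R$ be its quotient by a regular sequence of forms of degrees between $2$ and $e$, where $e\ge2$. Assume that $X=\mathrm{Proj}\,R$ has positive dimension, so that $R=\bigoplus_tH^0(X,\oh_X(t))$. We write $\mathrm{reg}$ for the Castelnuovo--Mumford regularity over $Q$. The numbers $a_i=\lceil ie/2\rceil$ satisfy
\[ a_{i+1}\ge a_i+1\qquad\text{and}\qquad a_{i+2}=a_i+e. \]
We call a bounded complex $W$ of finitely generated graded $R$-modules \emph{controlled} if $\tor^R_i(W,k)$ is concentrated in internal degrees $\le a_i$ for all $i\in\ZZ$. Controlled complexes are closed under extensions in the derived category.

\begin{lem}\label{lem:shamash}
If $M$ is a finitely generated graded $R$-module with $\reg M\le a_p$, then $M[p]$ is controlled.
\end{lem}

\begin{proof}
Let $G_\bullet$ be the minimal free resolution of $M$ over $Q$, so that $G_j$ is generated in degrees $\le a_p+j$. By \cite[\S7]{Eis}, $M$ has a free resolution over $R$ whose $j$-th term is a sum of modules $R\otimes_QG_{j-2u}(-w)$. Here $u\ge0$ and $w$ is a sum of $u$ degrees of the equations. The generators of this term have degrees at most
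\[ a_p+(j-2u)+ue\le a_{p+j-2u}+ue=a_{p+j}.\qedhere \]
\end{proof}

\begin{prop}\label{prop:windows}
Every perfect complex $P$ on $X$ is a direct summand in $\Der(X)$ of a bounded below complex $Y$ with the following properties. Each $Y^i$ is a finite sum of sheaves $\oh_X(t)$ with $t\le a_i$, and if $i\le0$, all these $t$ satisfy $t>a_{i-1}$.
\end{prop}

\begin{proof}
Resolve $P$ by a bounded above complex whose term in degree $i$ is $\oh_X(-m_i)^{\oplus b_i}$, with $m_i\ge\reg R-a_i$. Since $P$ is perfect, it is a direct summand of a sufficiently long bounded brutal truncation $L$ of this complex. The dual $L^\vee$ is the sheafification of the complex $W$ which has the truncated module $\big(R(m_i)_{\ge a_i}\big)^{\oplus b_i}$ in homological degree $i$. This module has regularity at most $a_i$. Hence $W$ is controlled by Lemma~\ref{lem:shamash}.

Suppose that $\tor^R_i(W,k)$ has a non-zero element of degree $t\le a_{i-1}$. A corresponding generator of the minimal free resolution of $W$ gives a morphism $W\to k(-t)[i]$ which is surjective on $\tor^R_i(-,k)$. Its cocone $W'$ is an extension of $W$ by $k(-t)[i-1]$. Thus $W'$ has the same sheafification as $W$, and it is controlled by Lemma~\ref{lem:shamash}. By the long exact sequence, $\tor^R_j(W',k)\simeq\tor^R_j(W,k)$ for $j<i$. For $j=i$, one basis element of degree $t$ is removed and finitely many of degree $t+1$ are added, because $\tor^R_1(k,k)$ lies in degree one.

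We perform this modification repeatedly, starting with the lowest homological degree $i$ and continuing up to $i=0$. For each $i$ it takes finitely many steps until $\tor_i^R(W,k)$ is concentrated in degrees $>a_{i-1}$. Let $F$ be the minimal free resolution of the resulting complex. Its sheafification represents $L^\vee$, and the termwise dual of the sheafification is the required complex $Y\simeq L$.
\end{proof}

\end{document}
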